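# A sliding-window proof of the Helffer–Kachmar formula for a vanishing magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Helffer and Kachmar proved that two Ginzburg–Landau reference energies, $g$ for a constant magnetic field and $E$ for a field vanishing along a line, satisfy $L^{4/3}E(L)\to 2\int_0^1 g$ as $L\to0$. We give a short proof from the definitions. One averaging inequality, applied with two opposite signs, yields both the lower and the upper bound. It also gives the two-sided remainder $O(L^{-14/15})$ for $E(L)$.

## 1. The result

Write $(x,y)$ for points of $\mathbb R^2$, and let $Q_r=(-r/2,r/2)^2$ and $\mathbf A_0=\frac12(-y,x)$. For $b>0$ set
$$
e_D(b,r)=\inf_{u\in H^1_0(Q_r)}\int_{Q_r}\Big(b|(\nabla-i\mathbf A_0)u|^2-|u|^2+\tfrac12|u|^4\Big),
\qquad g(b)=\lim_{r\to\infty}\frac{e_D(b,r)}{r^2}.
$$
Let $\mathcal S_R=(-R/2,R/2)\times\mathbb R$ and $\mathbf A_{\rm van}=(-y^2/2,0)$. For $L>0$ set
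$$
\mathfrak e(L;R)=\inf_u\int_{\mathcal S_R}\Big(|(\nabla-i\mathbf A_{\rm van})u|^2-L^{-2/3}|u|^2+\tfrac12L^{-2/3}|u|^4\Big),
\qquad E(L)=\lim_{R\to\infty}\frac{\mathfrak e(L;R)}{R}.
$$
The last infimum is over $u\in L^2(\mathcal S_R)$ with $(\nabla-i\mathbf A_{\rm van})u\in L^2(\mathcal S_R)$ and $u=0$ on $\partial\mathcal S_R$. The function $g$ comes from Sandier–Serfaty [8] and Fournais–Kachmar [3], and $E$ from Helffer–Kachmar [4].

**Theorem.** *As $L\to0_+$,*
$$
E(L)=2L^{-4/3}\int_0^1g(b)\,db+o(L^{-4/3}).\tag{1}
$$
*More precisely, for $0<L<1/32$,*
$$
\Big|E(L)-2L^{-4/3}\int_0^1g(b)\,db\Big|\le 14\,L^{-14/15}.\tag{2}
$$

### Previous work

Formula (1) is the main theorem of Helffer and Kachmar [5, Theorem 1.2], and theirs is the only proof I know. They tile the strip by squares, change gauge in each square, and control the error by Cauchy–Schwarz. The regions near $y=0$ and far from it are treated separately. The proof relies on:

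- existence of minimizers, with $L^\infty$ and $L^2$ bounds;
- a comparison of Dirichlet and Neumann energies;
- rates of convergence in the limits defining $g$ and $E$;
- semiclassical asymptotics of the magnetic Neumann eigenvalue of a square.

Similar tilings are used for variable fields in bounded domains [1, 7]. The opposite regime, where $L$ approaches the threshold at which $E$ vanishes, is studied in [6].

The lower bound in [5, Theorem 3.1] has remainder $O(L^{-1})$. The upper bound in [5, Theorem 4.1] is stated with remainder $O(L^{-1/3})$, but its proof does not give that exponent. It uses $|\mathcal D_\ell|=O(RL^{-1/3})$ for a set whose area is of order $RL^{-2/3}$. With this corrected, and the parameter $\eta$ there taken to be $L^{1/3}$, the argument gives $O(L^{-1})$. I do not claim the exponent $-1/3$ here. These comments and the numbering refer to the arXiv version of [5].

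### What is new

The proof below uses none of the four ingredients listed above, and it treats all values of $y$ alike. We slide a single cutoff in the $y$ direction and integrate over its position. The cross term between the current and the error in the magnetic potential then cancels exactly. The remaining kinetic error only shifts the coefficient of $|u|^2$, and scaling accounts for that shift. Estimate (2) improves the remainder $O(L^{-1})$ on both sides.

Averaging over translated cutoffs is a classical device. It is the continuous form of IMS localization, familiar from coherent-state and sliding arguments [9, 2]. The contribution here is to let the magnetic potential slide with the cutoff, so that the same inequality compares the two problems in both directions.

## 2. Notation and scaling

The function $g$ is nondecreasing, since the integrand defining it is nondecreasing in $b$. It takes values in $[-\frac12,0]$, since $-s+s^2/2\ge-\frac12$ and $u=0$ is admissible. It vanishes for $b\ge1$, because integration by parts gives, with $(D_1,D_2)=\nabla-i\mathbf A_0$,
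$$
\|D_1u\|_2^2+\|D_2u\|_2^2-\|u\|_2^2=\|(D_1+iD_2)u\|_2^2\ge0\qquad(u\in H^1_0(Q_r)).
$$
Put $I=2\int_0^1g\in[-1,0]$. For $\nu>0$ and $b\neq0$, put $f_\nu(b)=\nu^2g(|b|/\nu)$. Then $f_\nu(b)=0$ for $|b|\ge\nu$, and
$$
\int_{\mathbb R}f_\nu(b)\,db=\nu^3I.\tag{3}
$$

For a continuous real function $a=a(y)$ and a compactly supported $u\in H^1(\mathbb R^2)$, define
$$
G_{a,\nu}(u)=\int_{\mathbb R^2}\Big(|(\partial_x+ia)u|^2+|\partial_yu|^2-\nu|u|^2+\tfrac12|u|^4\Big).
$$
For a bounded open interval $J$, let $m_R(a,\nu;J)$ be the infimum of $G_{a,\nu}$ over $H^1_0((-R/2,R/2)\times J)$. Functions are always extended by zero. Energies of functions living on disjoint open rectangles add. The energy is also unchanged under the simultaneous substitution
$$
u\mapsto e^{-ikx}u(x-x_0,y-y_0),\qquad a\mapsto a(y-y_0)+k\qquad(x_0,y_0,k\in\mathbb R).\tag{4}
$$

**The vanishing field.** From now on, $q(y)=y^2/2$ and $\mu=L^{-2/3}$. Multiplying $u$ by $\sqrt\mu$ gives
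$$
\mu\,\mathfrak e(L;R)=\inf_J m_R(q,\mu;J).\tag{5}
$$
Bounded intervals $J$ suffice here. Indeed, if $\zeta\in C_c^\infty(\mathbb R)$ equals $1$ near $0$, the energy of $\zeta(y/n)u$ tends to that of $u$ by dominated convergence.

**The constant field.** For $b>0$, the substitution $u=\sqrt\nu\,e^{-ibxy/2}\,v(\sqrt b\,x,\sqrt b\,y)$ gives
$$
\inf_{H^1_0(Q_R)}G_{by,\nu}=\frac{\nu^2}{b}\,e_D\big(b/\nu,\sqrt b\,R\big).
$$
Complex conjugation changes the sign of $b$. Hence, for all $b\ne0$,
$$
\lim_{R\to\infty}R^{-2}\inf_{H^1_0(Q_R)}G_{by,\nu}=f_\nu(b).\tag{6}
$$

The choice $k=by_0$ in (4) preserves the potential $by$. We can therefore pack translated copies of a test function into a large square $Q_T$, which gives
$$
\inf_{H^1_0(Q_T)}G_{by,\nu}\le\lfloor T/R\rfloor\,\lfloor T/|J|\rfloor\;m_R(by,\nu;J).
$$
Dividing by $T^2$ and letting $T\to\infty$, we obtain
$$
m_R(by,\nu;J)\ge R\,|J|\,f_\nu(b).\tag{7}
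$$

The same standard packing shows that the limits defining $g$ and $E$ exist: it bounds the upper limit of each quotient by its infimum. For $E$ one uses horizontal translations only, and finiteness follows from the lower bound in Section 4.

## 3. The sliding inequality

Fix $\ell>0$ and a nonzero Lipschitz function $\chi:\mathbb R\to[0,1]$ supported in $[-\ell/2,\ell/2]$. Define
$$
N=\int\chi^2,\qquad p=q-\frac1N\int q\chi^2,\qquad
\lambda=\frac1N\int\big(\chi'^2+p^2\chi^2\big).
$$
The constant subtracted from $q$ is chosen so that $\int p\chi^2=0$. For $c\in\mathbb R$, write
$$
\chi_c(y)=\chi(y-c),\qquad p_c(y)=p(y-c),\qquad J_c=(c-\ell/2,\,c+\ell/2).
$$

**Lemma.** *For all $a,\nu,u$ as above, and for either sign,*
$$
\int_{\mathbb R}G_{a\pm p_c,\;\nu+\lambda}(\chi_cu)\,dc\le N\,G_{a,\nu}(u).
$$

*Proof.* Let $D=\partial_x+ia$. With $\chi$, $\chi'$ and $p$ evaluated at $y-c$, the energy density on the left is
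$$
\begin{aligned}
&\chi^2\big(|Du|^2+|\partial_yu|^2-\nu|u|^2\big)+\tfrac12\chi^4|u|^4\\
&\quad+\big(\chi'^2+p^2\chi^2-\lambda\chi^2\big)|u|^2
\pm2p\chi^2\operatorname{Im}(\bar uDu)+2\chi\chi'\operatorname{Re}(\bar u\,\partial_yu).
\end{aligned}
$$
Every term is integrable in $(x,y,c)$, so we may integrate in $c$ first. Each of the three terms on the second line integrates to zero. On the first line, use $\int\chi^4\le\int\chi^2=N$. ∎

## 4. Proof of the theorem

We show that, whenever $\mu>\lambda$,
$$
\boxed{\ \frac{\ell}{N}\,(\mu+\lambda)^3\,I\ \le\ \mu E(L)\ \le\ \frac{N}{\ell}\,(\mu-\lambda)^3\,I.\ }\tag{8}
$$
Subtracting $p_c$ makes the quadratic potential linear, and adding $p_c$ makes a linear potential quadratic:
$$
q(y)-p_c(y)=cy+\text{const},\qquad by+p_c(y)=q(y-c+b)+\text{const}.\tag{9}
$$
The constants do not depend on $y$, so (4) removes them.

**Lower bound.** Let $u\in H^1_0((-R/2,R/2)\times J)$ for some bounded interval $J$. Then $\chi_cu\in H^1_0((-R/2,R/2)\times J_c)$. Apply the lemma with the minus sign, followed by (9), (7) and (3):
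$$
N\,G_{q,\mu}(u)\ \ge\ \int_{\mathbb R} G_{q-p_c,\,\mu+\lambda}(\chi_cu)\,dc\ \ge\ R\ell\int_{\mathbb R} f_{\mu+\lambda}(c)\,dc\ =\ R\ell\,(\mu+\lambda)^3I.
$$
Take the infimum over $u$ and $J$, use (5), divide by $NR$, and let $R\to\infty$. This is the lower bound in (8).

**Upper bound.** Let $\nu=\mu-\lambda$, $b\ne0$ and $v\in H^1_0(Q_R)$. The translation $y\mapsto y-c+b$ maps $J_c$ onto $J_b$. So (9) and (4) give
$$
G_{by+p_c,\,\mu}(\chi_cv)\ge m_R(q,\mu;J_b)\qquad\text{for every }c.
$$
Also, $\chi_cv=0$ for $|c|\ge(R+\ell)/2$. The lemma with the plus sign therefore gives
$$
N\,G_{by,\nu}(v)\ \ge\ (R+\ell)\,m_R(q,\mu;J_b).
$$
Taking the infimum over $v$ and using (6), we get
$$
\limsup_{R\to\infty}\frac{m_R(q,\mu;J_b)}{R}\le Nf_\nu(b).\tag{10}
$$

Fix $s\in(0,\ell)$, and let $b$ run over the finitely many points of $s+\ell\mathbb Z$ with $|b|<\nu$. These points are nonzero, and the intervals $J_b$ are disjoint. Adding test functions in (5) gives $\mu\,\mathfrak e(L;R)\le\sum_b m_R(q,\mu;J_b)$. Since $f_\nu$ vanishes at the other points of $s+\ell\mathbb Z$, (10) yields
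$$
\mu E(L)\le N\sum_{j\in\mathbb Z}f_\nu(s+j\ell).
$$
Averaging over $s\in(0,\ell)$ and using (3) gives $\mu E(L)\le (N/\ell)\,\nu^3I$. This proves (8).

**Proof of (1).** Divide (8) by $\mu^3$, so that the middle term becomes $L^{4/3}E(L)$. Letting $L\to0$ with $\chi$ fixed, we find
$$
\frac\ell N\,I\le\liminf_{L\to0}L^{4/3}E(L)\le\limsup_{L\to0}L^{4/3}E(L)\le\frac N\ell\,I.
$$
We can choose $\chi$ with $N/\ell$ arbitrarily close to $1$, and (1) follows.

**Proof of (2).** Let $\delta=L^{2/5}=\mu^{-3/5}$, so that $\delta<1/4$. Take $\ell=2\mu^{1/10}$. Let $\chi$ be the trapezoid of height $1$ on $[-\ell/2,\ell/2]$ whose two ramps have width $\mu^{-1/2}=\delta\ell/2$. Then $N\ge(1-\delta)\ell$ and $\int\chi'^2=2\mu^{1/2}$.

On the support of $\chi$, both $q$ and its weighted mean lie in $[0,\ell^2/8]$, so $|p|\le\ell^2/8$ there. Hence
$$
\lambda\le\frac{2\mu^{1/2}}{(1-\delta)\ell}+\frac{\ell^4}{64}
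\le\Big(\frac43+\frac14\Big)\mu^{2/5}\le2\delta\mu<\mu.
$$
Since $I\le0$, (8) gives
$$
\frac{(1+2\delta)^3}{1-\delta}\,I\ \le\ L^{4/3}E(L)\ \le\ (1-\delta)(1-2\delta)^3\,I.
$$
For $0<\delta<1/4$,
$$
\frac{(1+2\delta)^3}{1-\delta}=1+\delta\,\frac{7+12\delta+8\delta^2}{1-\delta}\le1+14\delta,
\qquad(1-\delta)(1-2\delta)^3\ge1-7\delta.
$$
As $|I|\le1$, we conclude that $|L^{4/3}E(L)-I|\le14L^{2/5}$. This is (2). ∎
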